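# On the least number of real maximal subbundles of a vector bundle on a real curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal subbundles of a generic vector bundle on a complex curve, possibly subject to Schubert conditions, are counted by the Vafa–Intriligator formula. When the data are real, the number of real solutions depends on the bundle. We determine its minimum for orientable bundles of even rank on any real curve of positive genus, with conditions of double type at real points and arbitrary conditions at conjugate pairs. The minimum is either zero or the Vafa–Intriligator number of a problem of half the size. In genus zero the same number is a lower bound, which is attained if all marked points are real.

**Contents**

1. Introduction
2. Proof
   - 2.1 Reduction to parabolic sheaves
   - 2.2 Orienting the space of subsheaves
   - 2.3 The fibre over a split bundle
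   - 2.4 Conclusion

## 1 Introduction

This paper deals with the real subbundles of a vector bundle on a real algebraic curve. Let $C$ be a smooth connected projective complex curve of genus $g$, and let $X\subset C$ be finite. A *problem* $\mathcal P=(N,D,r,e,I)$ consists of integers $0<r<N$, $D$, $e$ and, for each $x\in X$, an $r$-element subset $I_x$ of $[N]=\{1,\dots,N\}$. Let $E$ be a bundle of rank $N$ and degree $D$ with a complete flag $E_{x,\bullet}$ at each $x\in X$. A *solution* is a subbundle $S\subset E$ of rank $r$ and degree $e$ such that $\dim (S_x\cap E_{x,i})\ge |I_x\cap[i]|$ for all $x$ and $i$. We always assume that the expected dimension is zero:
$$rD-Ne-r(N-r)(g-1)=\sum_{x\in X}\#\{i<j:\ i\in I_x,\ j\notin I_x\}.\tag{1}$$

For generic $E$ the number of solutions is a constant $m(\mathcal P)$. If $X$ is empty, this is the number of maximal subbundles, which equals $N^g$ for $r=1$ (see [L-N], [O-T1]). If $g=D=0$, it is a number of the quantum Schubert calculus [Be]. In general it is given by the Vafa–Intriligator formula (see [Ho], [M-O])
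$$m(\mathcal P)=N^{r(g-1)}\Big|\sum_{\zeta}(\zeta_1\cdots\zeta_r)^{1-g-D}\prod_{a<b}(\zeta_a-\zeta_b)^{2-2g}\prod_{x\in X}s_{I_x}(\zeta)\Big|.$$
Here $\zeta$ runs over the sets of $r$ distinct $N$-th roots of unity, and $s_{I_x}$ is the Schur polynomial of the condition at $x$.

Over $\mathbb R$ the number of solutions varies, and one asks how small it can be. Okonek and Teleman computed the first Stiefel–Whitney classes which govern the existence of signed counts in rank one [O-T2]. For classical Schubert problems ($g=D=e=0$) with real flags and conditions of double type, Fehér and Matszangosz bounded the number of real solutions from below by the complex count in the Grassmannian of half the size ([F-M], see also [F-K]). Their tool is the circle action defined by a complex structure on $\mathbb R^{2n}$, and we borrow this idea. We treat every genus and degree, allow arbitrary conditions at conjugate points, and show that the resulting bound is the exact minimum in positive genus.

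From now on $C$ has a real structure $\sigma$, whose real part $\mathbb RC$ may be empty. A real bundle is *orientable* if its real part is an orientable bundle on $\mathbb RC$. Its degree is then even. We make the following assumptions on $\mathcal P$:

1. $N=2n$ and $D=2d$;
2. $X$ is stable under $\sigma$, and $I_{\sigma x}=I_x$;
3. at a real point $x$, the set $I_x$ is a union of pairs $\{2i-1,2i\}$.

Let $\nu(\mathcal P)$ be the least number of real solutions, over all generic orientable real bundles $E$ whose collection of flags is invariant under conjugation.

We call $\mathcal P$ *divisible* if $r=2k$ and $e=2f$ are even and every $I_x$ has exactly $k$ odd elements. In that case choose one point $z$ in each conjugate pair of $X$, and put
$$J_z=\{i: 2i-1\in I_z\},\qquad J_{\sigma z}=\{i:2i\in I_z\},\qquad J_x=\{i:2i\in I_x\}\ \text{ for real }x .$$
The problem $\mathcal P/2=(n,d,k,f,J)$ again satisfies (1), as we shall see. Our aim is the following theorem.

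**Theorem 1.** *If $\mathcal P$ is not divisible, then $\nu(\mathcal P)=0$. If $\mathcal P$ is divisible, then*
$$\nu(\mathcal P)\ \ge\ m(\mathcal P/2),$$
*and equality holds if $g\ge1$ or if $X\subset\mathbb RC$.*

For example, take $N=4$, $r=2$, $g\geq1$ and $X=\emptyset$. There are $2^{3g-1}+(-1)^e2^{2g-1}$ complex maximal subbundles. The least number of real ones is $2^g$ for even $e$ and $0$ for odd $e$, whatever the topology of $\mathbb RC$. The proof also gives a real form of Hirschowitz's existence theorem [Hi], with no genericity assumption.

**Corollary 1.** *Let $g\ge1$ and $0<k<n$. Every orientable real bundle of rank $2n$ and degree $2d$ has a real subbundle of rank $2k$ and degree at least*
$$2\left\lfloor \frac{kd-k(n-k)(g-1)}{n}\right\rfloor .$$

We do not treat bundles of odd rank or non-orientable bundles. We also leave open the equality in Theorem 1 when $g=0$ and $X$ has non-real points.

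In the proof we first view solutions as subsheaves in a category of homological dimension one (section 2.1). This gives a proper map between manifolds of the same dimension, whose fibres contain the real solutions. Its relative first Stiefel–Whitney class vanishes on the components where both bundles are orientable, so it has a degree there (section 2.2). We then study the fibre over a bundle $F\oplus\bar F$. The complex fibre may have positive dimension, but an identity between Euler characteristics forces each of its real points to split (section 2.3). This single fibre gives both the degree and the minimum.

## 2 Proof

### 2.1 Reduction to parabolic sheaves

**Classes.** Put $l_x=n$ for real $x\in X$, and $l_x=2n$ for non-real $x\in X$. A *parabolic bundle* is a bundle $V$ on $C$ with filtrations $0=V_{x,0}\subset\dots\subset V_{x,l_x}=V_x$, repetitions being allowed. Its *class* consists of its rank, its degree and the multiplicities $\dim V_{x,i}/V_{x,i-1}$. A *bundle class* is the class of a non-zero parabolic bundle.

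Parabolic bundles are the vector bundles on the orbifold curve with a cyclic point of order $l_x$ at each $x$ (see [Bi], [Bo]). By a *sheaf* we mean a coherent sheaf on this orbifold, and by a *bundle* a locally free one. A subsheaf of a bundle is a bundle, every sheaf is the sum of a bundle and a torsion sheaf, and $\mathrm{Ext}^2$ vanishes. Classes extend additively to all sheaves.

For two bundles, $\mathrm{Ext}^*(V,W)$ is the cohomology of the locally free sheaf $\mathcal H(V,W)$ on $C$ of homomorphisms which respect the filtrations. Hence $\chi=\dim\mathrm{Hom}-\dim\mathrm{Ext}^1$ is given by
$$\chi(\kappa,\rho)=\mathrm{rk}\,\kappa\,\deg\rho-\mathrm{rk}\,\rho\,\deg\kappa-(g-1)\,\mathrm{rk}\,\kappa\,\mathrm{rk}\,\rho-\sum_{x\in X}\sum_{i<j}\kappa_{x,i}\,\rho_{x,j}.\tag{2}$$
We write $\bar V$ for the image of $V$ under the real structure. Conjugation exchanges the multiplicities at $x$ and $\sigma x$, and it preserves $\chi$.

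**Stacks.** Let $\mathrm{Coh}(\alpha)$ be the stack of sheaves of class $\alpha$. Let $\mathrm{Fil}(\alpha_1,\dots,\alpha_s)$ be the stack of sheaves with an increasing filtration whose successive quotients have classes $\alpha_1,\dots,\alpha_s$. We use the following standard facts, which come from the vanishing of $\mathrm{Ext}^2$ and the properness of Quot schemes [O-S].

- $\mathrm{Coh}(\alpha)$ is smooth of dimension $-\chi(\alpha,\alpha)$.
- The map $\mathrm{Fil}\to\prod\mathrm{Coh}(\alpha_i)$ is smooth, with irreducible fibres.
- The map $\mathrm{Fil}\to\mathrm{Coh}(\sum\alpha_i)$ is representable and proper, and the difference of the dimensions is $\sum_{i<j}\chi(\alpha_i,\alpha_j)$. For $s=2$, its relative tangent and obstruction spaces at $S\subset E$ are $\mathrm{Hom}(S,E/S)$ and $\mathrm{Ext}^1(S,E/S)$, and the latter is the cokernel of the differential.

**Lemma 1.** *If $\alpha$ is a bundle class, then bundles are dense in $\mathrm{Coh}(\alpha)$, and this stack is irreducible.*

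*Proof.* The stack of bundles of given rank and degree on $C$ is irreducible, and so are flag varieties. It is therefore enough to deform a sheaf $V\oplus\Theta$ of class $\alpha$, with $V$ a bundle and $\Theta\neq0$ torsion, to a sheaf with shorter torsion. A non-split extension of $\Theta$ by $V$ does this.

Suppose there is none. Then $\chi(\Theta,V)=0$, so $\chi(\Theta,\Theta)=\chi(\Theta,\alpha)\le0$, because $\alpha$ is the class of a bundle. The multiplicities of $\Theta$ have sum zero at each point, so (2) gives $\chi(\Theta,\Theta)=\frac12\sum\Theta_{x,i}^2$. They therefore vanish, and $0=\chi(\Theta,\alpha)=-\mathrm{rk}\,\alpha\,\deg\Theta$. Thus $\Theta$ has class zero. This is impossible, since $\chi(L,\Theta)>0$ for some line bundle $L$. ∎

We say *very general* for "outside countably many proper closed substacks". For a filtration $U\subset U'\subset F$, we put $M=U'/U$, $R=F/U'$ and
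$$a=\chi(U,M)+\chi(U,R)+\chi(M,R).$$
The next lemma is a dimension count of the kind used by Hirschowitz [Hi] and Schofield [Sc].

**Lemma 2.** *Let $(F_1,F_2)$ be a very general pair of bundles of given classes, and let $U_i\subset U_i'\subset F_i$ be any filtrations.*

1. *One has $\mathrm{Ext}^1(U_i,R_i)=0$. In particular $\chi(U_i,R_i)\ge0$.*
2. *If $M_1\cong M_2\neq0$, then $a_1+a_2+\chi(M_1,M_1)\ge1$.*

*Proof.* There are countably many classes, so we may fix those of all the sheaves involved. Generic smoothness gives $\mathrm{Ext}^1(U'_i,R_i)=0$, and this space maps onto $\mathrm{Ext}^1(U_i,R_i)$.

For the second point, form the fibre product of the two stacks of filtrations over the stack of middle quotients. It is smooth, and its dimension exceeds that of the stack of pairs $(F_1,F_2)$ by $a_1+a_2+\chi(M_1,M_1)$. A non-empty very general fibre is a scheme of this dimension. Its points are the pairs of filtrations together with an isomorphism $M_1\to M_2$. Rescaling the isomorphism is a free action of $\mathbb C^*$, so the dimension is at least one. ∎

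**Definition 1.** Let $\beta$ and $\rho$ be bundle classes with $\chi(\beta,\rho)=0$. A bundle $E$ of class $\beta+\rho$ is *generic* if, for each subsheaf $S$ of class $\beta$, the quotient $E/S$ is a bundle and $\mathrm{Ext}^1(S,E/S)=0$.

**Proposition 1.** *Generic bundles form a dense open substack, over which the number of subsheaves of class $\beta$ is finite and constant. For a generic $E$, these subsheaves are exactly the subbundles $S$, with the rank and degree of $\beta$, such that $\dim(S_x\cap E_{x,i})\ge\beta_{x,1}+\dots+\beta_{x,i}$ for all $x$ and $i$.*

*Proof.* By Lemma 1, $\mathrm{Fil}(\beta,\rho)\to\mathrm{Coh}(\beta+\rho)$ is a proper map between smooth irreducible stacks of the same dimension, and the quotient is a bundle on a dense open part of the source. So generic bundles form a dense open substack, over which the map is finite and étale.

A subsheaf whose quotient is a bundle is a subbundle with the induced filtrations, and it satisfies the inequalities with equality. Conversely, a subbundle satisfying the inequalities has filtrations $S_{x,i}\subset S_x\cap E_{x,i}$ with the multiplicities of $\beta$. They make it a subsheaf of class $\beta$. ∎

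**Notation.** Let $\alpha$ be the class of rank $n$ and degree $d$ whose multiplicities are $(1,\dots,1)$ at real points, $(1,0,1,0,\dots)$ at each chosen point $z$, and $(0,1,0,1,\dots)$ at $\sigma z$. A bundle of class $\alpha+\bar\alpha$ has complete flags at non-real points. At real points it has the even-dimensional members of a complete flag, which are the only ones used by $\mathcal P$.

Let $\beta$ be the class of rank $r$ and degree $e$ with the following multiplicities. At a non-real point, $\beta_{x,i}=1$ if $i\in I_x$. At a real point, $\beta_{x,i}=2$ if $2i\in I_x$. All the others are zero. Condition (1) reads $\chi(\beta,\alpha+\bar\alpha-\beta)=0$. By Proposition 1, the solutions of $\mathcal P$ for a generic bundle are its subsheaves of class $\beta$.

If $\mathcal P$ is divisible, let $\gamma$ be the class of rank $k$ and degree $f$ whose multiplicities are half those of $\beta$ at real points, the indicator of the odd elements of $I_z$ at $z$, and the indicator of its even elements at $\sigma z$. Then $\beta=\gamma+\bar\gamma$, both $\gamma$ and $\alpha-\gamma$ are bundle classes, and the pair $(\gamma,\alpha)$ encodes $\mathcal P/2$ in the same way.

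### 2.2 Orienting the space of subsheaves

**Parameter spaces.** Put $\mathcal O(1)=\mathcal O(p+\sigma p)$ for a non-real point $p$. For an integer $\ell$, consider the bundles $E$ of class $\alpha+\bar\alpha$ such that $E(\ell)$ is globally generated and $H^1(C,E(\ell))=0$. Let $T$ be the variety of such bundles with a basis of $H^0(C,E(\ell))$. It is a flag bundle over an open subset of a Quot scheme, and it is smooth over $\mathrm{Coh}(\alpha+\bar\alpha)$. Let
$$\pi:Y\to T$$
be the relative scheme of subsheaves of class $\beta$. It is a proper map between smooth real varieties of the same dimension.

Let $Y^{or}$ be the union of the components of $\mathbb RY$ on which the bundles underlying $S$ and $E$ are both orientable.

**Lemma 3.** *An orientable real line bundle $L$ on $C$ has a real rational section whose divisor avoids $\mathbb RC$ and any given finite set.*

*Proof.* Take a non-real point $q$ such that $q$ and $\sigma q$ lie outside the finite set. The real part of $L$ has a nowhere vanishing continuous section. By the Stone–Weierstrass theorem, it can be approximated by real regular sections over the affine curve $C\setminus\{q,\sigma q\}$. So for large $j$, the real sections of $L(jq+j\sigma q)$ without real zeros form a non-empty open set. A general member of it has the required property. ∎

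**Proposition 2.** *If $\mathcal P$ is divisible, then $w_1(\mathbb RY)=\pi^*w_1(\mathbb RT)$ on $Y^{or}$.*

*Proof.* Write $\lambda$ for the determinant of the cohomology along $C$, and $S\subset E$ for the universal pair. The relative tangent complex of $\pi$ is $R\mathrm{Hom}(S,E/S)$, so
$$\det T_Y\otimes\pi^*\det T_T^{-1}\cong\lambda(\mathcal H(S,E))\otimes\lambda(\mathcal H(S,S))^{-1}.$$
Let $W$ be $S$ or $E$. We show that the real part of $\lambda(\mathcal H(S,W))$ is orientable on $Y^{or}$.

The quotient of $S^*\otimes W$ by $\mathcal H(S,W)$ is filtered by the bundles $\mathrm{Hom}(\mathrm{gr}_iS_x,\mathrm{gr}_jW_x)$ with $i<j$. For real $x$ the two ranks are even, so the determinant is a square. The contributions of $z$ and $\sigma z$ are conjugate, so their product is oriented by the vectors $v\otimes\bar v$. We may thus replace $\mathcal H(S,W)$ by $S^*\otimes W$.

By Deligne's formula [De, §7],
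$$\lambda(S^*\otimes W)\cong\lambda(S^*)^{\mathrm{rk}\,W}\otimes\lambda(W)^{\mathrm{rk}\,S}\otimes\lambda(\mathcal O)^{-\mathrm{rk}\,S\,\mathrm{rk}\,W}\otimes\langle\det S^*,\det W\rangle .$$
The first three factors are squares. It remains to orient the pairing $\langle L,L'\rangle$ of two orientable real line bundles.

This line is generated by the symbols $\langle s,s'\rangle$, where $s$ and $s'$ are rational sections with disjoint divisors. They satisfy $\langle hs,s'\rangle=h(\mathrm{div}\,s')\langle s,s'\rangle$ and the symmetric relation. Declare the symbol positive when $s$ and $s'$ are real and have no real zero or pole. Such sections exist by Lemma 3. Then $\mathrm{div}\,s'=\Delta+\sigma\Delta$ for some divisor $\Delta$, so a real function $h$ satisfies
$$h(\mathrm{div}\,s')=|h(\Delta)|^2>0 .$$
The same holds in the second variable. By Lemma 3 one passes between any two choices by changing one section at a time, so the orientation is well defined. It is continuous in families, because for large $j$ the sections of Lemma 3 extend to nearby bundles. ∎

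Fix a relative orientation of $\pi$ on $Y^{or}$. Since $\pi$ is proper, it has a degree over each connected component of $\mathbb RT$ (see [O-T3]). This degree is the sum of the local degrees in any finite fibre.

**Lemma 4.** *Let $E_0$ and $E_1$ be orientable real bundles of class $\alpha+\bar\alpha$. If $\ell$ is large, every point of $\mathbb RT$ representing $E_0$ is joined by a path to a point representing $E_1$.*

*Proof.* For large $j$, a general choice of $2n-1$ real sections spans a trivial subbundle of $E_i(j)$. Scaling the extension class to zero deforms $E_i$ to $\mathcal O(-j)^{2n-1}\oplus L_i$, where $L_0$ and $L_1$ are orientable real line bundles of the same degree. By Lemma 3, $L_i=\Lambda_i\otimes\bar\Lambda_i$ for complex line bundles $\Lambda_0$, $\Lambda_1$ of the same degree. These are joined by a path in the Picard variety.

The flags can be carried along and then matched, since real and complex flag manifolds are connected. We obtain a compact path of real bundles. For large $\ell$ its members satisfy the conditions defining $T$, and any initial basis extends along it. ∎

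### 2.3 The fibre over a split bundle

#### 2.3.1 Choice of the bundle

Let $B$ be a connected variety, smooth over $\mathrm{Coh}(\alpha)$, which parametrizes bundles. The set of points $(b,\bar b)$ is the real part of the smooth variety $B\times\bar B$. It meets each proper closed subvariety in a nowhere dense set. By Baire's theorem we can choose a bundle $F$ of class $\alpha$ such that the pair $(F,\bar F)$ is very general. We put
$$E_0=F\oplus\bar F,$$
with the real structure that exchanges the summands. Its real part is the complex bundle $F|_{\mathbb RC}$, so $E_0$ is orientable.

#### 2.3.2 Real subsheaves

**Proposition 3.** *If $\mathcal P$ is not divisible, $E_0$ has no real subsheaf of class $\beta$. If $\mathcal P$ is divisible, then $\chi(\gamma,\alpha-\gamma)=\chi(\gamma,\bar\alpha-\bar\gamma)=0$, and the real subsheaves of class $\beta$ are the $m(\mathcal P/2)$ sheaves $A\oplus\bar A$ with $A\subset F$ of class $\gamma$.*

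*Proof.* Let $S\subset E_0$ be real of class $\beta$. Put $U=S\cap F$, and let $U'$ be the projection of $S$ to $F$. The corresponding subsheaves of $\bar F$ are $\bar U$ and $\bar U'$, and
$$M=U'/U\ \cong\ S/(U\oplus\bar U)\ \cong\ \bar M .$$
Let $\kappa$, $\mu$, $\rho$ be the classes of $U$, $M$ and $R=F/U'$. Then $\mu=\bar\mu$. The class of $S$ is $\kappa+\bar\kappa+\mu$, and that of $E_0/S$ is $\rho+\bar\rho+\mu$. Expanding by bilinearity gives
$$0=\chi(S,E_0/S)=2a+\chi(\mu,\mu)+2\chi(\kappa,\bar\rho).$$

At a conjugate pair put $\varepsilon_{z,i}=\kappa_{z,i}-\kappa_{\sigma z,i}$ and $\eta_i=\alpha_{z,i}-\alpha_{\sigma z,i}=(-1)^{i+1}$. As $\mu=\bar\mu$, we have $\rho_{z,i}-\rho_{\sigma z,i}=\eta_i-\varepsilon_{z,i}$. Moreover $\sum_i\varepsilon_{z,i}=0$ and $\sum_{j>i}\eta_j=-(1+\eta_i)/2$. Formula (2) therefore gives
$$\chi(\kappa,\bar\rho)-\chi(\kappa,\rho)=\sum_z\sum_{i<j}\varepsilon_{z,i}(\eta_j-\varepsilon_{z,j})=\frac12\sum_{z,i}\varepsilon_{z,i}(\varepsilon_{z,i}-\eta_i).\tag{3}$$
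Hence
$$0=\big(2a+\chi(\mu,\mu)\big)+2\chi(\kappa,\rho)+\sum_{z,i}\varepsilon_{z,i}(\varepsilon_{z,i}-\eta_i).\tag{4}$$

Each term of the last sum is non-negative, since $\varepsilon_{z,i}$ is an integer and $\eta_i=\pm1$. By Lemma 2, $\chi(\kappa,\rho)\ge0$, and the first bracket is at least one if $M\ne0$. So $M=0$ and $S=U\oplus\bar U$. Now $a=\chi(\kappa,\rho)$, and (4) forces $\varepsilon_{z,i}\in\{0,\eta_i\}$.

From $\beta=\kappa+\bar\kappa$ we see that $r$ and $e$ are even. The multiplicities of the bundle $U$ are non-negative, so $\varepsilon_{z,i}=\pm1$ for $i\in I_z$. Thus $\varepsilon_{z,i}=\eta_i$ on $I_z$. This means that $\kappa_z$ is the indicator of the odd elements of $I_z$, and $\kappa_{\sigma z}$ that of its even elements. Both have sum $\mathrm{rk}\,U=r/2$. So $\mathcal P$ is divisible and $\kappa=\gamma$.

Conversely, let $\mathcal P$ be divisible. Identities (3) and (4) involve classes only. Applied to $\kappa=\gamma$ and $\mu=0$, they give the two stated equalities. In particular $\mathcal P/2$ satisfies (1). By Proposition 1, $F$ has $m(\mathcal P/2)$ subsheaves $A$ of class $\gamma$, and each $A\oplus\bar A$ is real of class $\beta$. ∎

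#### 2.3.3 Local degrees

Suppose that $\mathcal P$ is divisible and that $\ell$ is large. Put $P=h^0(C,F(\ell))$. A point of $\mathbb RT$ identifies the real sections of $E(\ell)$ with $\mathbb R^{2P}=\mathbb C^P$. A complex basis of $H^0(C,F(\ell))$ therefore defines a point $t_0\in\mathbb RT$ which represents $E_0$.

**Proposition 4.** *Over the component of $t_0$, the map $\pi:Y^{or}\to\mathbb RT$ has degree $\pm m(\mathcal P/2)$.*

*Proof.* Multiplication on $\mathbb C^P$ makes the circle $G=U(1)/\{\pm1\}$ act on $\mathbb RT$ and $\mathbb RY$, and $\pi$ is equivariant. Suppose that a point is fixed by some $u\ne\pm1$. Then $u$ acts on $E$ with eigenvalues $u$ and $\bar u$, and it preserves the flags and the subsheaf. All the data split into two conjugate summands, so the point is fixed by $G$. Thus $G$ acts freely off the fixed loci.

The component $T'$ of the fixed locus through $t_0$ is the complex manifold of bundles of class $\alpha$ with a basis. By Proposition 3, the real fibre over $t_0$ is finite. It lies in the fixed component $Y'$ formed by the points of $T'$ with a subsheaf of class $\gamma$. The complex manifold $Y'$ is connected by Lemma 1, is contained in $Y^{or}$, and has the same dimension as $T'$. The map $Y'\to T'$ is a local biholomorphism at each of the $m(\mathcal P/2)$ points of the fibre.

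The action of $G$ gives complex structures to the normal bundles of $Y'$ and $T'$. So the tangent spaces of $\mathbb RY$ and $\mathbb RT$ have complex orientations along $Y'$ and $T'$. As $Y'$ is connected, the resulting relative orientation differs from the chosen one by a single overall sign.

Near a point of the fibre, $\pi$ is an equivariant germ $\mathbb R^b\times\mathbb C^c\to\mathbb R^b\times\mathbb C^c$ with an isolated zero, where $G$ acts by scalars on $\mathbb C^c$. Its local degree equals that of its restriction to $\mathbb R^b$. Indeed, the equivariant Thom class pulls back to the local degree times itself. Its restriction to $\mathbb R^b$ is the Thom class of $\mathbb R^b$ multiplied by the $c$-th power of the generator of $H^*_G(\mathrm{pt})$, and this factor is the same on both sides. So every local degree is $+1$ for the complex orientations. ∎

#### 2.3.4 Transversality

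The following is a parabolic version of a lemma of Hirschowitz [Hi].

**Lemma 5.** *Let $g\ge1$, and let $(A,R)$ be a very general pair of non-zero bundles with $\chi(A,R)=0$. Then $\mathrm{Hom}(A,R)=\mathrm{Ext}^1(A,R)=0$.*

*Proof.* Suppose there is a non-zero map $A\to R$, with kernel $U$, image $M$ and cokernel $Q$. Lemma 2, applied to $U\subset A\subset A$ and $0\subset M\subset R$, gives
$$\chi(U,M)+\chi(M,Q)+\chi(M,M)\ge1 .$$
The left side equals $\chi(A,R)-\chi(U,Q)$, so $\chi(U,Q)<0$.

Let $M'$ be the saturation of $M$ in $R$, and put $Q'=R/M'$. Since $\chi(U,\Theta)\ge0$ for every torsion sheaf $\Theta$, we get $\chi(U,Q')<0$. In particular $U$, $M'$ and $Q'$ are non-zero bundles. Lemma 2 also gives $\chi(U,M')\ge\chi(U,M)\ge0$ and $\chi(M',Q')\ge0$.

Write $\hat\chi$ for $\chi$ divided by the product of the ranks. At each $x$, draw independent indices $i$, $j$, $l$ with probabilities proportional to the multiplicities of $U$, $M'$, $Q'$. By (2),
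$$\hat\chi(U,Q')-\hat\chi(U,M')-\hat\chi(M',Q')=g-1+\sum_{x}\big(\Pr(i<j)+\Pr(j<l)-\Pr(i<l)\big).$$
If $i<l$, then $i<j$ or $j<l$. So the right side is non-negative and $\chi(U,Q')\ge0$, a contradiction. ∎

**Proposition 5.** *Suppose that $\mathcal P$ is divisible, and that $g\ge1$ or $X\subset\mathbb RC$. Then $t_0$ is a regular value of $\mathbb RY\to\mathbb RT$.*

*Proof.* We may assume that the fibre is not empty. Let $S=A\oplus\bar A$ be one of its points. Put $R=F/A$ and $\rho=\alpha-\gamma$. The space $\mathrm{Ext}^1(S,E_0/S)$ is the sum of $\mathrm{Ext}^1(A,R)$, of $\mathrm{Ext}^1(A,\bar R)$ and of their conjugates. The first vanishes by Lemma 2.

The vanishing of $\mathrm{Ext}^1$ defines an open substack of $\mathrm{Coh}(\gamma)\times\mathrm{Coh}(\bar\rho)$, and this substack is not empty. For $g\ge1$ this follows from Lemma 5, since $\chi(\gamma,\bar\rho)=0$. For $X\subset\mathbb RC$ we have $\bar\rho=\rho$, and the pair $(A,R)$ belongs to it.

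The pairs $(A_1\subset F_1,\ A_2\subset F_2)$ with $\mathrm{Ext}^1(A_1,F_2/A_2)\neq0$ therefore form a proper closed substack of the irreducible stack $\mathrm{Fil}(\gamma,\rho)\times\mathrm{Fil}(\bar\gamma,\bar\rho)$. The latter has the same dimension as $\mathrm{Coh}(\alpha)\times\mathrm{Coh}(\bar\alpha)$. So the image of the closed substack misses the very general pair $(F,\bar F)$, and $\mathrm{Ext}^1(A,\bar R)=0$. ∎

### 2.4 Conclusion

Put $m=m(\mathcal P/2)$ if $\mathcal P$ is divisible, and $m=0$ otherwise.

**Proposition 6.** *Every generic orientable real bundle has at least $m$ real solutions. If $\mathcal P$ is not divisible, or $g\ge1$, or $X\subset\mathbb RC$, then a non-empty open set of such bundles have exactly $m$.*

*Proof.* For the first statement we may assume that $\mathcal P$ is divisible. By Lemma 4, for large $\ell$ the bundle is represented by a point in the component of $t_0$. This point is a regular value of $\pi$, and it has at least $m$ real preimages by Proposition 4.

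For the second statement, $t_0$ has exactly $m$ preimages in all of $\mathbb RY$, by Proposition 3. It is a regular value, either by Proposition 5 or because its fibre is empty. Since $\pi$ is proper, every nearby point of $\mathbb RT$ has exactly $m$ real preimages. These points represent orientable bundles. The generic ones are dense among them, because $T$ is smooth. ∎

Theorem 1 follows from Proposition 6.

*Proof of Corollary 1.* Write $kd-k(n-k)(g-1)=nf+\delta$ with $0\le\delta<n$. Let $X$ consist of $\delta$ conjugate pairs, and at each point take the condition
$$I_x=\{2n-2k-1\}\cup\{2n-2k+2,\dots,2n\},$$
which has codimension two. Then $\mathcal P=(2n,2d,2k,2f,I)$ satisfies (1) and is divisible.

By Lemma 5, the map $\mathrm{Fil}(\gamma,\alpha-\gamma)\to\mathrm{Coh}(\alpha)$ is étale at some point, so $m(\mathcal P/2)>0$. By Proposition 4, $\pi$ maps $Y^{or}$ onto the whole component of $t_0$. By Lemma 4, this component contains the given bundle, with arbitrary conjugate flags, once $\ell$ is large. The bundle thus has a real subsheaf of rank $2k$ and degree $2f$, and its saturation is the required subbundle. ∎
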